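\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fp}{{\mathbb F}_{p}}
\newcommand{\fpk}{{\mathbb F}_{p^k}}
\newcommand{\Tr}{{\operatorname{Tr}}}

\newtheorem{construction}{Construction}

\begin{document}

\pagestyle{plain}

\title{Duals of cubic $p$-ary bent functions and a class of cubic vectorial bent functions beyond Nyberg's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle
\thispagestyle{plain}

\begin{abstract}
In odd characteristic, a bent function from $\fp^n$ to $\fp^m$ can have $m>n/2$. To our knowledge, all the families found in this range
are projections of planar functions, have only weakly regular components and, for $p\geq 5$, are quadratic. We show that none of these
three properties is forced. In the first part of the paper, we express the Walsh transform of the dual of any $p$-ary bent function through
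its second-order derivatives, which characterizes both weak regularity and dual-bentness. It follows that every cubic bent function has a
bent dual, and that it is weakly regular exactly when its Hessian determinant has constant quadratic character. For $p\geq 5$, its dual is
its Legendre transform.

In the second part, for every odd prime $p$ and every $n\geq 8$ divisible by four, we construct cubic bent functions with any output
dimension $n/2<m\leq 3n/4-1$. They have components that are not weakly regular, and almost all the components can be made so while $m/n$
tends to $3/4$. We prove that these functions are not projections of any planar function, known or unknown. A variant of degree four has
components whose duals are not bent.
\end{abstract}

\section{Introduction}
 \label{sec:intro}
Bent functions go back to Rothaus \cite{Ro76} in characteristic two and to Kumar, Scholtz and Welch \cite{KuScWe85} in odd characteristic.
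A vectorial function from $\fp^n$ to $\fp^m$ is bent when all its derivatives in nonzero directions are balanced. Nyberg \cite{Ny91} proved
that this requires $m\leq n/2$ if $p=2$. For odd $p$, the output dimension can reach $n$, and the function is then called planar. The two
ends of this range look very different. For $m\leq n/2$, bent functions are abundant and can have high algebraic degree. For $m=n$, the
only known non-quadratic examples are the ternary ones of Coulter and Matthews \cite{CoMa97}, and the Dembowski-Ostrom conjecture
\cite{DeOs68} predicts that there are none for $p\geq 5$. Little is known in between. The usual way of getting $n/2<m<n$ is to delete
coordinates of a planar function, and this raises three questions. Does every bent function with $m>n/2$ arise in this way? Must it be
quadratic when $p\geq 5$? Must its components be weakly regular?

We answer all three questions in the negative, for every odd prime and with $m$ as large as $3n/4-1$ (Theorem~\ref{th:main}). Our starting
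point is the paper of Carlet and Kholosha \cite{CaKh25}. They characterize cubic bent functions by their second-order derivatives,
construct ternary cubic bent functions with $m=n/4$ and not weakly regular components, and remark that a characterization of weak
regularity by second-order derivatives seems difficult to obtain. In the first part of this paper, we give such a characterization for all
bent functions (Theorem~\ref{th:dual}) and use it to determine the duals of cubic bent functions (Theorem~\ref{th:cubic}). In the second
part, we present the vectorial construction. The same second-order derivatives then show that it cannot be extended to a planar function.
The Dembowski-Ostrom conjecture itself is not settled here.

\section{Preliminaries}
 \label{sec:prel}
We first fix the notation and collect the facts on character sums that will be needed. Then we discuss the earlier constructions that are
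closest to ours.

\subsection{Definitions and Basic Properties}
 \label{ssec:def}
Throughout, $p$ is an odd prime, $\omega=e^{2\pi i/p}$, $\chi$ is the quadratic character of $\fp$, and $G=\sum_{c\in\fp}\omega^{c^2}$, so
that $G^2=\chi(-1)p$. For $s\in\fp^*$, let $\sigma_s$ be the automorphism of $\mathbb Q(\omega)$ with $\sigma_s(\omega)=\omega^s$. Then
$\sigma_s(G)=\chi(s)G$. Diagonalizing a nonsingular symmetric $n\times n$ matrix $A$ over $\fp$ gives
\begin{equation}
 \label{eq:gauss}
\sum_{h\in\fp^n}\omega^{h^TAh}=\chi(\det A)\,G^n\enspace.
\end{equation}

Let $V$ be an $n$-dimensional vector space over $\fp$ with a nondegenerate symmetric bilinear form `$\cdot$'. The derivatives of a function
$f$ on $V$ are $D_af(x)=f(x+a)-f(x)$ and $D_{a,b}f=D_aD_bf$. By degree we always mean the algebraic degree, i.e., the degree of the
algebraic normal form (ANF). The Walsh transform of $f:V\to\fp$ is
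\[W_f(y)=\sum_{x\in V}\omega^{f(x)-x\cdot y}\enspace,\]
and $f$ is {\em bent} if $|W_f(y)|^2=p^n$ for all $y$. This is equivalent to $D_af$ being balanced for all $a\neq 0$. By
\cite[Property~8]{KuScWe85}, a bent function satisfies
\begin{equation}
 \label{eq:bent}
W_f(y)=\varepsilon_f(y)\,G^n\,\omega^{f^*(y)}
\end{equation}
for unique functions $\varepsilon_f:V\to\{\pm 1\}$ and $f^*:V\to\fp$. The function $f^*$ is the {\em dual} of $f$. One calls $f$ {\em
weakly regular} if $\varepsilon_f$ is constant and {\em dual-bent} if $f^*$ is bent. Quadratic bent functions are weakly regular, and
weakly regular bent functions are dual-bent (see the survey \cite{Mei22}).

The {\em components} of $F:V\to\fp^m$ are the $p^m-1$ functions $\lambda\circ F$, where $\lambda$ is a nonzero linear form on $\fp^m$. The
function $F$ is {\em bent} if all its components are bent, and {\em planar} if moreover $m=n$. In the latter case, $D_aF$ is a bijection
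for every $a\neq 0$.

\begin{definition}
A {\em projection} of a vectorial function $\Phi$ is a function $P\circ\Phi$, where $P$ is a surjective linear mapping.
\end{definition}

Projections of bent functions are bent. The class of projections of planar functions is closed under taking projections and under
extended-affine equivalence.

We write $\Tr_k^d$ for the trace from $\F_{p^d}$ to a subfield $\fpk$. In the rest of this subsection and in Section~\ref{sec:vec}, we put
$K=\F_{p^d}$ and $\Tr=\Tr_1^d$, and $\eta$ is the quadratic character of $K$. The inner product on $K^2$ is
$(x,y)\cdot(u,v)=\Tr(ux+vy)$.

\begin{proposition}
 \label{pr:binary}
Take $\alpha,b,\beta\in K$ with $\Delta=b^2-\alpha\beta\neq 0$. Then, for all $u,v\in K$,
\[\sum_{x,y\in K}\omega^{\Tr(\alpha x^2+2bxy+\beta y^2-ux-vy)}=p^d\,\eta(\Delta)\,
\omega^{\Tr\left(\frac{\beta u^2-2buv+\alpha v^2}{4\Delta}\right)}\enspace.\]
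\end{proposition}

\begin{proof}
Completing the square removes the linear terms and produces the last factor. The remaining binary form has determinant $-\Delta$.
Diagonalizing it gives the sum $\eta(-\Delta)G_K^2$, where the quadratic Gauss sum $G_K$ of $K$ satisfies $G_K^2=\eta(-1)p^d$.\qed
\end{proof}

We also use Weil's bound and the evaluation of a quadratic character sum \cite[Theorems~5.41 and~5.48]{LiNi97}. For a squarefree polynomial
$g$ over $K$ of degree $e\geq 1$ and for $A\in K^*$,
\begin{equation}
 \label{eq:weil}
\Big|\sum_{b\in K}\eta(g(b))\Big|\leq(e-1)p^{d/2}\qquad\mbox{and}\qquad\sum_{b\in K}\eta(b^2-A)=-1\enspace.
\end{equation}

\subsection{Constructions}
 \label{ssec:constr}
Every known planar function is quadratic or equivalent to a Coulter-Matthews monomial (see \cite{BeBe24} for recent work on the
Dembowski-Ostrom conjecture). In both cases, the components are weakly regular \cite{HeKh06,HeHoKhWaXi09}, so the same holds for all
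projections. K\"olsch and Polujan \cite{KoPo24} pose several problems on bent functions with $m>n/2$, and their examples in this range are
projections of planar functions. We are not aware of an earlier bent function with $m>n/2$ that has a not weakly regular component, or that
is not quadratic when $p\geq 5$.

Vectorial bent functions with not weakly regular components were studied by \c{C}e\c{s}melio\u{g}lu, Meidl and Pott
\cite{CeMeiPo20,CeMei24} and recently by Pelen \cite{Pe26}. The main source is the generalized Maiorana-McFarland function $F_z(x)+yz$,
where $y,z\in\F_{p^m}$ and all the $F_z$ are bent. It needs at least $m$ variables for each of $x$, $y$ and $z$, so $m\leq n/3$. The
primary construction of \cite{CaKh25} has $p=3$ and $m=n/4$.

Our construction combines two known ideas. The first is the substitution $x\mapsto x+\varphi(y)$, as in the semi-direct sum
$f(y)+g(x+\varphi(y))$ of \cite{CeMeiPo16}. That paper uses it to obtain, among others, bent functions of degree four that are not
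dual-bent. A vectorial semi-direct sum of bent functions needs at least $m$ variables for each of $x$ and $y$. We apply the substitution to
the squaring map of a field, in which $x$ and $y$ are not separated. The second idea is the nonsquare argument behind Dickson's commutative
semifields \cite{Di06}. Together with a subfield of index two, it keeps all the resulting quadratic forms nondegenerate.

\section{Second-Order Derivatives and the Dual of a $p$-ary Bent Function}
 \label{sec:dual}
Mesnager, \"Ozbudak and S{\i}nak \cite{MeOzSi18} characterize bentness by the sums of $\omega^{D_{a,b}f(x)}$ over all pairs $(a,b)$. We
sum over the pairs of opposite directions only. For $f:V\to\fp$, define
\[S_f(x)=\sum_{h\in V}\omega^{-\frac12D_{h,-h}f(x)}=\sum_{h\in V}\omega^{\frac12(f(x+h)+f(x-h))-f(x)}\enspace.\]
More generally, for $s\in\fp\setminus\{0,1\}$, define
\[S^{(s)}_f(x)=\sum_{h\in V}\omega^{sf(x+(1-s)h)+(1-s)f(x-sh)-f(x)}\enspace.\]
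Replacing $h$ by $2h$ shows that $S_f^{(1/2)}=S_f$.

\begin{theorem}
 \label{th:dual}
Take a bent function $f:V\to\fp$. For all $x\in V$ and $s\in\fp\setminus\{0,1\}$,
\begin{align}
 \label{eq:dualW}
W_{f^*}(-x)&=\chi(-1)^n\,\omega^{f(x)}\,S_f(x)\enspace,\\
 \label{eq:ratio}
S_f^{(s)}(x)&=\chi(s(1-s))^n\,S_f(x)\enspace.
\end{align}
The function $f$ is dual-bent if and only if $|S_f(x)|^2=p^n$ for all $x$. It is weakly regular if and only if $S_f$ is constant.
\end{theorem}

\begin{proof}
The mapping $(x,h)\mapsto(x_1,x_2)=(x+(1-s)h,x-sh)$ permutes $V^2$, and $x=sx_1+(1-s)x_2$. Hence, for every $y\in V$,
\begin{align}
\nonumber\sum_{x\in V}S^{(s)}_f(x)\,\omega^{f(x)-x\cdot y}
&=\sum_{x_1,x_2\in V}\omega^{s(f(x_1)-x_1\cdot y)+(1-s)(f(x_2)-x_2\cdot y)}\\
\nonumber&=\sigma_s(W_f(y))\,\sigma_{1-s}(W_f(y))\\
 \label{eq:product}
&=\chi(s(1-s))^n\,G^{2n}\,\omega^{f^*(y)}\enspace,
\end{align}
where we used (\ref{eq:bent}) and $\varepsilon_f(y)^2=1$. Since $G^{2n}=\chi(-1)^np^n$, Fourier inversion gives
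\[S^{(s)}_f(x)\,\omega^{f(x)}=\chi(s(s-1))^n\,W_{f^*}(-x)\enspace.\]
The case $s=1/2$ is (\ref{eq:dualW}), and comparing it with the general case gives (\ref{eq:ratio}). The criterion for dual-bentness
follows from (\ref{eq:dualW}).

For $s=1/2$, identity (\ref{eq:product}) reads
\[\sum_{x\in V}S_f(x)\,\omega^{f(x)-x\cdot y}=\varepsilon_f(y)\,G^n\,W_f(y)\enspace.\]
If $S_f$ is a constant $c$, the left-hand side is $cW_f(y)$, so $\varepsilon_f(y)=cG^{-n}$ for all $y$. Conversely, if $\varepsilon_f$ is a
constant $\varepsilon$, then $S_f\,\omega^f$ and $\varepsilon G^n\omega^f$ have the same Fourier transform, so $S_f=\varepsilon G^n$.\qed
\end{proof}

\section{Walsh Transform of $p$-ary Cubic Bent Functions}
 \label{sec:cubic}
In this section, $V=\fp^n$ with the usual dot product, and $f$ has degree at most three. Let $\nabla f$ and $H_f$ be the formal gradient and
the Hessian matrix of the ANF of $f$, and let $C$ be its homogeneous part of degree three. In every odd characteristic,
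\begin{equation}
 \label{eq:taylor}
f(x+h)=f(x)+\nabla f(x)\cdot h+\tfrac12h^TH_f(x)h+C(h)\enspace.
\end{equation}

The following lemma restates the criterion of \cite[Section~3]{CaKh25} in terms of the Hessian. The equivalence of its last two conditions
is the familiar argument for the quadratic case of the Jacobian conjecture (cf.~\cite{Wa80}).

\begin{lemma}
 \label{le:hess}
For $f$ of degree at most three, the following are equivalent: $f$ is bent; $H_f(x)$ is nonsingular for every $x\in\fp^n$; $\nabla f$
permutes $\fp^n$.
\end{lemma}

\begin{proof}
A polynomial $q(x)=\frac12x^TAx+c\cdot x+e$, with $A$ symmetric, is balanced if and only if its gradient $Ax+c$ has no zero. Indeed, if
$x_0$ is a zero, then $q(x_0+h)-q(x_0)$ is a quadratic form in $h$, whose character sum is nonzero. If there is no zero, then $c$ is not in
the image of $A$. Some $b\in\ker A$ then has $c\cdot b\neq 0$, and $q(x+b)=q(x)+c\cdot b$ shows that $q$ is balanced.

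By (\ref{eq:taylor}), $D_af(x-a/2)=\nabla f(x)\cdot a+2C(a/2)$. This polynomial in $x$ has degree at most two and gradient $H_f(x)a$. Thus,
$f$ is bent if and only if $H_f(x)a\neq 0$ for all $x$ and all $a\neq 0$. Finally, $\nabla f(x+a/2)-\nabla f(x-a/2)=H_f(x)a$, so the same
condition says that $\nabla f$ is injective.\qed
\end{proof}

\begin{theorem}
 \label{th:cubic}
Take a bent function $f:\fp^n\to\fp$ of degree at most three, and denote $\delta_f(x)=\chi(2^n\det H_f(x))\in\{\pm 1\}$.
\begin{enumerate}
\item[(i)] The function $f$ is dual-bent, and $W_{f^*}(-x)=\chi(-1)^n\,\delta_f(x)\,G^n\,\omega^{f(x)}$.
\item[(ii)] The function $f$ is weakly regular if and only if $\delta_f$ is constant.
\item[(iii)] If $p\geq 5$, then, for every $x\in\fp^n$,
\begin{equation}
 \label{eq:legendre}
W_f(\nabla f(x))=\delta_f(x)\,G^n\,\omega^{f(x)-x\cdot\nabla f(x)}\enspace.
\end{equation}
\end{enumerate}
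\end{theorem}

\begin{proof}
By (\ref{eq:taylor}), $\frac12(f(x+h)+f(x-h))-f(x)=\frac12h^TH_f(x)h$. Lemma~\ref{le:hess} and (\ref{eq:gauss}) give
$S_f(x)=\delta_f(x)G^n$, so (i) and (ii) follow from Theorem~\ref{th:dual}.

For (iii), fix $x$ and denote
\[R=\omega^{x\cdot\nabla f(x)-f(x)}\,W_f(\nabla f(x))=\sum_{h}\omega^{\frac12h^TH_f(x)h+C(h)}\enspace.\]
Take $s=2$ and $\mu=-2/9$, which is defined since $p\neq 3$. Using (\ref{eq:taylor}) and then replacing $h$ by $-h/3$, we obtain
\[S_f^{(2)}(x)=\sum_h\omega^{2f(x-h)-f(x-2h)-f(x)}=\sum_h\omega^{-h^TH_f(x)h+6C(h)}=\sigma_\mu(R)\enspace.\]
On the other hand, (\ref{eq:ratio}) gives
\[S_f^{(2)}(x)=\chi(-2)^n\,\delta_f(x)\,G^n=\sigma_\mu(\delta_f(x)G^n)\enspace.\]
Therefore, $R=\delta_f(x)G^n$.\qed
\end{proof}

Since $\nabla f$ is a permutation, (\ref{eq:legendre}) gives the whole Walsh transform of $f$, and $f^*$ is the Legendre transform of $f$.
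In other words, the stationary phase formula is exact for cubic bent functions (see \cite{EtKaPo02} for a study of exact formulas of this
kind). Part~(i) fails in degree four, by \cite{CeMeiPo16} or by Proposition~\ref{pr:quartic} below.

\section{Cubic Vectorial Bent Functions Beyond Nyberg's Bound}
 \label{sec:vec}
We state the construction under two conditions, (A) and (B). Theorem~\ref{th:walsh} gives the Walsh transform, and
Theorem~\ref{th:noplanar} excludes planar extensions. Theorem~\ref{th:main} is the main result, obtained by choosing the parameters.

\begin{construction}
 \label{co:1}
Let $K=\F_{p^d}$ with $d\geq 3$, and take $\theta,\nu\in K^*$ such that $\theta\nu$ is a nonsquare. Take nonzero $\fp$-subspaces $\Theta$
and $\Gamma$ of $K$, with bases $t_1,\dots,t_r$ and $\gamma_1,\dots,\gamma_j$, such that
\begin{equation}
\tag{A}
t(t+\gamma)\ \mbox{is a nonzero square in $K$ for all}\ t\in\Theta\setminus\{0\},\ \gamma\in\Gamma\enspace.
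\end{equation}
Take $z_1,\dots,z_j\in K$ linearly independent over $\fp$, and put
\[\varphi(y)=\sum_{i=1}^jz_i\Tr(\gamma_i\nu y^2)\enspace,\qquad X=x+\varphi(y)\enspace.\]
Define $F:K^2\to K\times\fp^r$ by
\[F(x,y)=\Big(2Xy,\ \Tr\big(t_1(\theta X^2+\nu y^2)\big),\dots,\Tr\big(t_r(\theta X^2+\nu y^2)\big)\Big)\enspace.\]
\end{construction}

Here $n=2d$ and $m=d+r>n/2$. The components of $F$ are
\[f_{b,t}(x,y)=Q_{b,t}(X,y)\enspace,\quad\mbox{where}\quad Q_{b,t}(X,y)=\Tr(\theta tX^2+2bXy+\nu ty^2)\]
and $(b,t)$ runs through the nonzero elements of $K\times\Theta$. They have degree at most four. The only term that can have degree four
is $\Tr(\theta t\varphi(y)^2)$, and it vanishes under the additional condition
\begin{equation}
\tag{B}
\Tr(\theta tz_iz_l)=0\quad\mbox{for all}\ t\in\Theta\ \mbox{and}\ 1\leq i,l\leq j\enspace.
\end{equation}

Define the $\fp$-linear mapping $L:K\to\Gamma$ by $L(u)=\sum_{i}\Tr(uz_i)\gamma_i$. It is surjective because the $z_i$ are linearly
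independent, and it satisfies
\begin{equation}
 \label{eq:adjoint}
\Tr(u\varphi(y))=\Tr(L(u)\nu y^2)\quad\mbox{for all}\ u,y\in K\enspace.
\end{equation}
Finally, for $\gamma\in\Gamma$, denote
\[\Delta_{b,t}(\gamma)=b^2-\theta\nu\,t(t+\gamma)\enspace.\]

\begin{theorem}
 \label{th:walsh}
The function $F$ in Construction~\ref{co:1} is bent. For $(b,t)\neq(0,0)$, we have $\Delta_{b,t}(\gamma)\neq 0$ for all $\gamma\in\Gamma$
and, with $\Delta=\Delta_{b,t}(L(u))$,
\begin{equation}
 \label{eq:walshF}
W_{f_{b,t}}(u,v)=p^d\,\eta(\Delta)\,\omega^{\Tr\left(\frac{\nu(t+L(u))u^2-2buv+\theta tv^2}{4\Delta}\right)}\enspace.
\end{equation}
The component $f_{b,t}$ is weakly regular if and only if $\eta(\Delta_{b,t}(\gamma))$ does not depend on $\gamma\in\Gamma$. For each
$t\in\Theta\setminus\{0\}$, the number of $b\in K$ such that $f_{b,t}$ is not weakly regular is at least
\[p^d(1-p^{-j})(1-3p^{-d/2})>0\enspace.\]
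If (B) holds, then $F$ has degree exactly three.
\end{theorem}

\begin{proof}
If $t=0$, then $\Delta_{b,t}(\gamma)=b^2\neq 0$. If $t\neq 0$, then $\theta\nu\,t(t+\gamma)$ is a nonsquare by (A), so again
$\Delta_{b,t}(\gamma)\neq 0$. The mapping $(x,y)\mapsto(X,y)$ permutes $K^2$. Substituting $x=X-\varphi(y)$ and using (\ref{eq:adjoint}),
we get
\[W_{f_{b,t}}(u,v)=\sum_{X,y\in K}\omega^{\Tr\left(\theta tX^2+2bXy+\nu(t+L(u))y^2-uX-vy\right)}\enspace.\]
Proposition~\ref{pr:binary} now gives (\ref{eq:walshF}), so $F$ is bent. The criterion for weak regularity follows because $L$ is
surjective.

Fix $t\neq 0$. The $p^j$ elements $A_\gamma=\theta\nu\,t(t+\gamma)$ are distinct and nonzero. Hence, for $\gamma\neq\gamma'$, the polynomial
$(b^2-A_\gamma)(b^2-A_{\gamma'})$ in $b$ is squarefree. Let $N$ be the number of $b$ such that $f_{b,t}$ is weakly regular. By
(\ref{eq:weil}),
\[Np^{2j}\leq\sum_{b\in K}\Big(\sum_{\gamma\in\Gamma}\eta(b^2-A_\gamma)\Big)^2\leq p^{j}p^d+3p^j(p^j-1)p^{d/2}\enspace.\]
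Thus, $p^d-N\geq(1-p^{-j})(p^d-3p^{d/2})$, which is positive since $d\geq 3$. In particular, $F$ is not quadratic, and this proves the last
claim.\qed
\end{proof}

To show that $F$ has no planar extension, we count the directions in which a second-order derivative vanishes. For $F:V\to\fp^m$, denote
\[N_F(x)=\#\{h\in V:F(x+h)+F(x-h)=2F(x)\}\enspace.\]
By the orthogonality of characters,
\begin{equation}
 \label{eq:NS}
N_F(x)=p^{-m}\sum_{\lambda}S_{\lambda\circ F}(x)\enspace,
\end{equation}
where $\lambda$ runs through all linear forms on $\fp^m$, including zero.

\begin{lemma}
 \label{le:count}
If $F:V\to\fp^m$ is a projection of a planar function, then $N_F(x)\leq 2p^{n-m}-1$ for all $x\in V$.
\end{lemma}

\begin{proof}
Let $F=P\circ\Phi$ with $\Phi$ planar, and put $T(h)=\Phi(x+h)+\Phi(x-h)-2\Phi(x)$. If $T(h)=T(h')$, then $D_a\Phi(x+h')=D_a\Phi(x-h)$ with
$a=h-h'$. So either $a=0$ or $x+h'=x-h$, that is, $h'=\pm h$. Thus, $T$ takes the value zero once and each other value at most twice. It
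remains to note that $N_F(x)$ counts the $h$ with $T(h)\in\ker P$, and $|\ker P|=p^{n-m}$.\qed
\end{proof}

\begin{lemma}
 \label{le:S}
In Construction~\ref{co:1}, take $(b,t)\neq(0,0)$ and $(x,y)\in K^2$, and denote $u=2\theta tX+2by$. Then
\begin{equation}
 \label{eq:Sgen}
S_{f_{b,t}}(x,y)=\sum_{a,c\in K}\omega^{\Tr\left(\theta ta^2+2bac+\nu(t+L(u))c^2+\theta t\varphi(c)^2\right)}\enspace.
\end{equation}
If (B) holds, this is equal to $p^d\,\eta(\Delta_{b,t}(L(u)))$.
\end{lemma}

\begin{proof}
Take a direction $(a_0,c)\in K^2$. We have $\varphi(y\pm c)=\varphi(y)+\varphi(c)\pm\varphi'(y,c)$, where
$\varphi'(y,c)=\sum_iz_i\Tr(2\gamma_i\nu yc)$. Put $a=a_0+\varphi'(y,c)$. The substitution $(x,y)\mapsto(X,y)$ sends the two points
$(x,y)\pm(a_0,c)$ to $(X+\varphi(c),y)\pm(a,c)$. Since $Q_{b,t}$ is a quadratic form, the exponent in the definition of
$S_{f_{b,t}}(x,y)$ is
\begin{align*}
&Q_{b,t}(a,c)+Q_{b,t}(X+\varphi(c),y)-Q_{b,t}(X,y)\\
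&\qquad=Q_{b,t}(a,c)+\Tr(u\varphi(c))+\Tr(\theta t\varphi(c)^2)\enspace.
\end{align*}
The mapping $(a_0,c)\mapsto(a,c)$ permutes $K^2$, so (\ref{eq:adjoint}) gives (\ref{eq:Sgen}). Under (B), the last term vanishes and
Proposition~\ref{pr:binary} applies.\qed
\end{proof}

\begin{theorem}
 \label{th:noplanar}
If (B) holds, then the function $F$ in Construction~\ref{co:1} is not a projection of any planar function.
\end{theorem}

\begin{proof}
We show that $N_F$ meets the bound of Lemma~\ref{le:count} on average and is not constant. Replacing $\Theta$ by a one-dimensional subspace
preserves (A) and (B) and replaces $F$ by one of its projections. So we may assume that $\Theta=\fp t$ and $m=d+1$. Denote
\[e_b(u)=\eta(\Delta_{b,t}(L(u)))\qquad\mbox{and}\qquad M(w,y)=\sum_{b\in K}e_b(w+2by)\enspace.\]
Put $w=2\theta tX$, and note that $(w,y)$ runs through $K^2$ when $(x,y)$ does.

We evaluate (\ref{eq:NS}) by Lemma~\ref{le:S}. The zero form contributes $p^{2d}$, and each of the $p^d-1$ components $f_{b,0}$ contributes
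$p^d$. For $s\in\fp^*$, we have $\Delta_{sb,st}(L(su))=s^2\Delta_{b,t}(L(u))$. Hence, the components $f_{sb,st}$ with $b\in K$ together
contribute $p^dM(w,y)$. Therefore,
\begin{align}
\nonumber N_F(x,y)&=\frac{2p^d-1+(p-1)M(w,y)}{p}\\
 \label{eq:NM}
&=2p^{n-m}-1+\frac{p-1}{p}\big(M(w,y)+1\big)\enspace.
\end{align}
By (\ref{eq:weil}), $\sum_be_b(u)=-1$ for every $u$. So, for every $y$,
\[\sum_{w\in K}M(w,y)=\sum_{u\in K}\sum_{b\in K}e_b(u)=-p^d\enspace,\]
and the mean value of $M$ is $-1$.

Assume that $F$ is a projection of a planar function. By Lemma~\ref{le:count} and (\ref{eq:NM}), $M\leq -1$ everywhere, so $M$ is constant.
Then, for all $b\in K$ and $\xi\in K^*$,
\begin{align*}
0&=\sum_{w,y\in K}M(w,y)\,\omega^{-\Tr(\xi(w+2by))}\\
&=\sum_{b'\in K}\ \sum_{y\in K}\omega^{\Tr(2\xi(b'-b)y)}\sum_{u\in K}e_{b'}(u)\,\omega^{-\Tr(\xi u)}
=p^d\sum_{u\in K}e_b(u)\,\omega^{-\Tr(\xi u)}\enspace.
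\end{align*}
Thus, every $e_b$ is constant, i.e., $f_{b,t}$ is weakly regular for every $b\in K$. This contradicts Theorem~\ref{th:walsh}.\qed
\end{proof}

\begin{theorem}
 \label{th:main}
Take any odd prime $p$.
\begin{enumerate}
\item[(i)] Let $n=4k$ and $m=3k-j$, where $1\leq j<k$. There is a cubic bent function from $\fp^n$ to $\fp^m$ that is not a projection of
any planar function and has at least
\[p^m(1-p^{j-k})(1-p^{-j})(1-3p^{-k})>0\]
components that are not weakly regular.
\item[(ii)] Let $n$ be even with $p^{n/4}\geq 2^{p-1}p$. There is a cubic bent function from $\fp^n$ to $\fp^{n/2+1}$ that is not a
projection of any planar function and has components that are not weakly regular.
\end{enumerate}
All the components of these functions are dual-bent.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:cubic}, \ref{th:walsh} and \ref{th:noplanar}, it suffices to find parameters that satisfy (A) and (B). In both cases,
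we first choose $\theta$ and then take any $\nu$ such that $\theta\nu$ is a nonsquare.

(i) Take $d=2k$ and write the subfield $\fpk$ as $\Theta\oplus\Gamma$ with $\dim\Gamma=j$. Then $r=k-j$ and $d+r=3k-j$. For
$t\in\Theta\setminus\{0\}$ and $\gamma\in\Gamma$, the product $t(t+\gamma)$ lies in $\fpk^*$. Every element of $\fpk$ is a square in $K$, so
(A) holds. Choose $\theta\in K^*$ with $\theta^{p^k}=-\theta$, and choose the $z_i$ in $\fpk$. Since $\Tr^{2k}_k(\theta)=0$, the trace
vanishes on $\theta\fpk$, which gives (B). To count the components, multiply the bound in Theorem~\ref{th:walsh} by the number $p^{k-j}-1$
of nonzero elements of $\Theta$.

(ii) Take $d=n/2$, and note that the hypothesis implies $d\geq 3$. Choose $\Theta=\fp$, $j=1$, $z_1=1$, and $\theta\neq 0$ with
$\Tr(\theta)=0$. Then (B) holds. For (A), we need $\gamma_1\in K\setminus\fp$ such that $1+c\gamma_1$ is a square for all $c\in\fp^*$.
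Expanding the product and using (\ref{eq:weil}), we obtain
\[\sum_{\gamma\in K}\prod_{c\in\fp^*}\big(1+\eta(1+c\gamma)\big)\geq p^d-2^{p-1}(p-2)p^{d/2}\geq 2^{p}p^{d/2}>2^{p-1}p\enspace.\]
The elements $\gamma\in\fp$ contribute at most $2^{p-1}p$. So the product is positive for some $\gamma\notin\fp$, and we take this element
as $\gamma_1$.\qed
\end{proof}

As $j$ varies, part~(i) covers every $m$ with $n/2<m\leq 3n/4-1$. Taking $j=\lfloor\sqrt k\rfloor$ gives a sequence of cubic bent functions
in which $m/n$ tends to $3/4$ and the proportion of not weakly regular components tends to one. For $p=3$, parts~(i) and (ii) together give
$m>n/2$ in every even dimension $n\geq 8$.

Without (B), the duals of the components need not be bent.

\begin{proposition}
 \label{pr:quartic}
In Construction~\ref{co:1}, assume that $j=1$, and take $t\in\Theta$ with $\kappa=\Tr(\theta tz_1^2)\neq 0$. If $f_{b,t}$ is not weakly
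regular, then it is not dual-bent. Consequently, for every odd $p$ and every $k\geq 2$, there is a bent function of degree four from
$\fp^{4k}$ to $\fp^{3k-1}$ with components that are not dual-bent.
\end{proposition}

\begin{proof}
With $q(c)=\Tr(\gamma_1\nu c^2)$, we have $\Tr(\theta t\varphi(c)^2)=\kappa q(c)^2$ and
\[\omega^{\kappa q(c)^2}=\chi(-\kappa)\,G^{-1}\sum_{e\in\fp}\omega^{-e^2/(4\kappa)+eq(c)}\enspace.\]
Insert this in (\ref{eq:Sgen}) at $(x,y)=(0,0)$, where $u=0$. Proposition~\ref{pr:binary} gives
\[S_{f_{b,t}}(0,0)=\chi(-\kappa)\,G^{-1}p^d\,T\enspace,\quad\mbox{where}\quad
T=\sum_{e\in\fp}\eta(\Delta_{b,t}(e\gamma_1))\,\omega^{-e^2/(4\kappa)}\enspace.\]
If $f_{b,t}$ is dual-bent, then $T\overline T=p$ by Theorem~\ref{th:dual}. Apply the ring homomorphism $\mathbb Z[\omega]\to\fp$ that sends
$\omega$ to $1$. It shows that $p$ divides $\sum_{e}\eta(\Delta_{b,t}(e\gamma_1))$. This sum of $p$ signs is odd, so it equals $\pm p$.
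Hence, all the signs agree and $f_{b,t}$ is weakly regular.

For the last claim, take $K$, $\Theta$, $\Gamma$, $\theta$ and $\nu$ as in the proof of Theorem~\ref{th:main}(i) with $j=1$. Fix
$t\in\Theta\setminus\{0\}$ and choose $z_1\in K$ with $\Tr(\theta tz_1^2)\neq 0$. By Theorem~\ref{th:walsh}, some $f_{b,t}$ is not weakly
regular, hence not dual-bent. Its degree is four by Theorem~\ref{th:cubic}(i).\qed
\end{proof}

\begin{example}
Take any odd $p$ and $k\geq 2$. Choose $\theta$ and $\nu$ as in the proof of Theorem~\ref{th:main}(i), and $\gamma\in\fpk$ with
$\Tr^k_1(\gamma)\neq 0$. Let $\Theta$ be the kernel of $\Tr^k_1$, $\Gamma=\fp\gamma$ and $z_1=1$. Up to a linear change of the output
coordinates, Construction~\ref{co:1} gives
\[F(x,y)=(Xy,\ U^p-U)\enspace,\quad X=x+\Tr(\gamma\nu y^2)\enspace,\quad U=\Tr^{2k}_k(\theta X^2+\nu y^2)\enspace.\]
This is a cubic bent function from $\F_{p^{2k}}^2$ to the space $\F_{p^{2k}}\times\Theta$ of dimension $3k-1$.
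\end{example}

\begin{example}
The smallest case of Theorem~\ref{th:main} has $p=3$, $n=8$ and $m=5$. Let $a$ be a primitive element of $\F_{81}$, and take $\theta=a^5$,
$\nu=1$, $t_1=a^{20}$ and $\gamma_1=z_1=1$. Then
\[F(x,y)=\big(2Xy,\ \Tr(a^{25}X^2+a^{20}y^2)\big)\enspace,\qquad X=x+\Tr(y^2)\enspace,\]
is a cubic bent function from $\F_3^8$ to $\F_3^5$. At least $72$ of its components are not weakly regular, and it is not a projection of a
planar function on $\F_3^8$.
\end{example}

\begin{remark}
Two questions remain open here. First, we do not know whether the ratio $3/4$ can be improved. At the extreme $m=n$, Lemma~\ref{le:hess}
shows that a cubic function is planar exactly when its Hessian defines a commutative presemifield at every point, and we do not know whether
such a function exists. Second, the components $f_{b,0}$ in Construction~\ref{co:1} are always weakly regular. We do not know whether a bent
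function with $m>n/2$ must have at least one weakly regular component.
\end{remark}

\end{document}
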